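\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption (A)}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title{Explosive percolation from a marginal power law:\\ finite order of the transition and exact critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the explosive percolation process of da Costa, Dorogovtsev, Goltsev and Mendes, in which each new edge joins the smallest of $m\ge2$ sampled components to the smallest of $m$ others. For initial component sizes with the marginal tail $k^{-1/(2m-1)}$, these authors predicted a transition of infinite order, of Berezinskii--Kosterlitz--Thouless type.

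We show that this prediction is false. If the tail is a power law up to a polynomially small relative error, the giant component grows at least like a power of $t-t_c$. For a class of initial laws containing the pure power law, we compute the critical time and the critical exponent, which is $\beta\approx3.76$ for $m=2$. The exponent is set by a front of Fisher--KPP type travelling through the logarithm of the component size. A transition of infinite order does occur when the tail has a logarithmic correction, and we determine its essential singularity.
\end{abstract}

\section{Introduction}

The \emph{minimum rule} of da Costa, Dorogovtsev, Goltsev and Mendes \cite{dC10,dC14} is a standard model of explosive percolation. Fix $m\ge2$ and a graph on $n$ vertices. At each step, draw two groups of $m$ independent uniform vertices, select in each group a vertex whose component is smallest, and join the two selected vertices. After $tn$ steps, as $n\to\infty$, the proportion $\rho_k(t)$ of vertices in components of size $k$ solves
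\begin{equation}\label{eq:rho}
\dot\rho_k=k\sum_{i+j=k}q_iq_j-2kq_k,\qquad q_k=T_{k-1}^m-T_k^m,\qquad T_k=1-\sum_{j\le k}\rho_j .
\end{equation}
The giant component has density $S(t)=\lim_{k}T_k(t)$, and the critical time is $t_c=\inf\{t:S(t)>0\}$. The choice $m=1$ would give the Erd\H os--R\'enyi process.

\paragraph{Context and objective.}
Started from the empty graph, the process has a continuous transition \cite{dC10,RW12}. Numerically $S(t_c+\eps)$ behaves like $\eps^\beta$, with $\beta\approx0.0555$ for $m=2$. The effect of a heavy initial tail $T_k(0)\sim Ak^{-\vartheta}$ was analysed in \cite{dC15}. The behaviour changes at the marginal exponent
\[
\theta=\frac1{2m-1}.
\]
For $\vartheta<\theta$ the giant component appears at time $0$, and for $\vartheta>\theta$ the transition is expected to be the usual one. For $\vartheta=\theta$ the power-law tail persists up to a positive critical time. On the basis of formal expansions and numerical integration, \cite[Table~I]{dC15} predicts that in this case
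\begin{equation}\label{eq:BKT}
\rho_k(t_c)\sim k^{-1-\theta}(\log k)^{\gamma_1},\qquad S(t_c+\eps)\sim\exp(-\mathrm{const}/\eps^{\gamma_2})
\end{equation}
for some $\gamma_1,\gamma_2>0$. This would be a transition of infinite order, resembling that of Berezinskii, Kosterlitz and Thouless. We address the following question.

\begin{center}
\emph{Is the transition at the marginal exponent of infinite order,\\ and if not, what is its critical exponent?}
\end{center}

\paragraph{Main result.}
Both parts of \eqref{eq:BKT} fail. Below, $B$ is Euler's Beta function.

\begin{theorem}[Informal statement]
Let $\rho_k(0)=k^{-1-\theta}/\zeta(1+\theta)$. Put $\Lambda=(m-1)\theta$ and
\[
c_*=\min_{0<\lambda<\Lambda}\frac1\lambda\left[(1+\theta+\lambda)\frac{B(\Lambda,\Lambda-\lambda)}{B(\Lambda,\Lambda)}-\theta\right].
\]
Then $t_c$ is positive and explicit, and
\[
T_k(t_c)=k^{-\theta(1-1/c_*)+o(1)},\qquad S(t_c+\eps)=\eps^{\theta(c_*-1)+o(1)} .
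\]
Moreover, the transition has finite order for every initial law such that $T_k(0)=Ak^{-\theta}(1+O(k^{-\lambda}))$ for some $\lambda>0$.
\end{theorem}

Formally, the marginal tail keeps its shape while its amplitude blows up at a finite time $t_A$. The true solution cannot follow it at small sizes, because $T_k\le1$, so it has a relative deficit there. In the variables $\log k$ and $-\log(t_A-t)$, this deficit invades an unstable state at speed $c_*$. Behind the front the tail is frozen, and the frozen tail determines the growth of the giant component. We turn this picture into a proof by means of a comparison principle for the tails $T_k$ and explicit barriers.

\paragraph{Related work.}
Explosive percolation was introduced in \cite{ADS}; see \cite{DN} for a survey. Riordan and Warnke proved, for a large class of rules started from the empty graph, that the transition is continuous \cite{RW12} and that uniqueness for the rate equations implies convergence \cite{RW16}. They also showed that bounded-size rules have the Erd\H os--R\'enyi exponents \cite{RW17}. The scaling theory of the minimum rule, including the relation proved in Theorem~\ref{thm:scaling}, was derived non-rigorously in \cite{dC10,dC14,dC15}. We know of no earlier correction of \eqref{eq:BKT}.

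The selection of a front speed by linearization goes back to \cite{KPP}; see also \cite{AW,vS}. Travelling waves in logarithmic size were studied for coagulation kernels of homogeneity one in \cite{HNV}. Our comparison argument is of the classical type for cooperative systems \cite{Smith}, and Appendix~\ref{app} adapts arguments from \cite{Wormald,RW12}. All the proofs below are self-contained.

\paragraph{Outline.}
Section~\ref{sec:results} contains the definitions and the precise statements. Section~\ref{sec:comparison} establishes the comparison principle and two criteria for the presence of a giant component. The barriers that locate the front are built in Section~\ref{sec:front}, and Section~\ref{sec:proofs} deduces the theorems.

\section{Definitions, assumptions, and main results}\label{sec:results}

\subsection{Notation}

The integer $m\ge2$ is fixed. We set
\[
\kappa=2m-1,\qquad \theta=\frac1\kappa,\qquad p=m\theta,\qquad \Lambda=1-p,\qquad \gamma=2pB(\Lambda,\Lambda).
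\]
Thus $\frac12<p\le\frac23$, $2p=1+\theta$ and $p=\theta+\Lambda$. For $k\ge0$ let
\[
x_k=k+\tfrac12,\qquad r_k=x_k^{-\theta},\qquad P_k=r_k^m=x_k^{-p}.
\]
Products and powers of sequences are taken term by term. The letter $C$ denotes positive constants that do not depend on $k$ or on time.

For $A>0$ put $t_A=1/(\kappa\gamma A^\kappa)$. On $[0,t_A)$ we use the logarithmic time and the amplitude
\begin{equation}\label{eq:sigma}
\sigma=-\log(1-t/t_A),\qquad a=Ae^{\theta\sigma}.
\end{equation}
They satisfy $\dot\sigma=1/(t_A-t)=\kappa\gamma a^\kappa$ and $\dot a=\gamma a^{2m}$.

\subsection{The rate equations and the random graph process}

The initial datum is always a probability distribution $(\rho_k(0))_{k\ge1}$. Summing \eqref{eq:rho} gives $T_0=1$ and
\begin{equation}\label{eq:T}
\dot T_k=\J_k(T^m),\qquad\text{where}\quad \J_k(Q)=2\sum_{i=1}^k i\,(Q_{i-1}-Q_i)\,Q_{k-i}.
\end{equation}
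For each $K$, the first $K$ equations form a closed polynomial system. It leaves the simplex invariant, since $\dot\rho_k\ge0$ when $\rho_k=0$, and $\dot T_K\ge0$. Hence there is a unique global solution. The tail $T_k(t)$ is non-increasing in $k$ and non-decreasing in $t$.

The next statement, proved in Appendix~\ref{app}, transfers our results to the random graph. Let $L_1(i)$ be the size of the largest component after $i$ steps.

\begin{proposition}\label{prop:process}
Suppose that, for each $k$, the initial proportion of vertices in components of size $k$ tends to $\rho_k(0)$. Then for all $t,\eta>0$, with probability tending to one,
\[
S(t-)-\eta\le L_1(\lfloor tn\rfloor)/n\le S(t)+\eta .
\]
\end{proposition}

\subsection{The dispersion relation}

For $0\le\lambda<\Lambda$ and $0<u<1$, define
\[
\omega(\lambda)=(2p+\lambda)\frac{B(\Lambda,\Lambda-\lambda)}{B(\Lambda,\Lambda)}-\theta,\qquad
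\nu(\dd u)=\frac{u^{-p}\big[(1-u)^{-p}+p(1-u)^{-1-p}\big]}{B(\Lambda,\Lambda)}\,\dd u ,
\]
and put $\omega(\Lambda)=\infty$.

\begin{lemma}\label{lem:omega}
For $0\le\lambda\le\Lambda$, we have $\omega(\lambda)=1+\int_0^1(u^{-\lambda}-1)\,\nu(\dd u)$.
\end{lemma}
\begin{proof}
The integral diverges at $\lambda=\Lambda$. For $\lambda<\Lambda$, use the identity
\[
u^{s-1}\big[(1-u)^{-p}+p(1-u)^{-1-p}\big]=\frac{\dd}{\dd u}\big[u^s(1-u)^{-p}\big]+(1+p-s)u^{s-1}(1-u)^{-p}
\]
with $s=\Lambda-\lambda$ and with $s=\Lambda$. Subtract and integrate. The boundary term $(u^{\Lambda-\lambda}-u^\Lambda)(1-u)^{-p}$ vanishes at both ends, so the integral equals $\omega(\lambda)+\theta-2p=\omega(\lambda)-1$.
\end{proof}

Thus $\omega$ is strictly convex and increases from $1$ to $\infty$. Consequently $\omega(\lambda)/\lambda$ decreases from $\infty$ to a minimum, attained at a unique point $\lambda_*\in(0,\Lambda)$, and then increases. We write
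\[
c_*=\omega(\lambda_*)/\lambda_*>1,\qquad \beta_*=\theta(c_*-1).
\]

\subsection{Main results}

The first theorem excludes a transition of infinite order, whatever the initial law looks like at small sizes.

\begin{theorem}\label{thm:finite}
Suppose that $T_k(0)=Ak^{-\theta}(1+O(k^{-\lambda}))$ for some $A,\lambda>0$. Then $0<t_c\le t_A$, and there is $C<\infty$ such that $S(t_c+\eps)\ge\eps^{C}$ for all small $\eps>0$.
\end{theorem}

Some condition on small sizes is needed to compute the exponent, since they could otherwise trigger the transition before time $t_A$.

\begin{assumption}
There is $A>0$ such that $T_k(0)=Ar_k(1-\eta_k)$, where $\eta_k>0$ for all $k\ge0$ and $\eta_k\to0$.
\end{assumption}

\begin{remark}
The pure power law $\rho_k(0)=k^{-1-\theta}/\zeta(1+\theta)$ satisfies (A) with $A=\kappa/\zeta(1+\theta)$ and $\eta_k=O(1/k)$. Indeed $u^{-1-\theta}$ is decreasing and strictly convex, so comparison with integrals gives $A(k+1)^{-\theta}<T_k(0)<Ar_k$.
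\end{remark}

\begin{theorem}\label{thm:exact}
Assume (A) and one of the following conditions, which defines a speed $c$:
\begin{itemize}
\item[(a)] $\eta_k=O(k^{-\lambda_*})$, and $c=c_*$;
\item[(b)] $\eta_k=k^{-\ell+o(1)}$ for some $0<\ell<\lambda_*$, and $c=\omega(\ell)/\ell$.
\end{itemize}
Then $t_c=t_A$. Moreover, as $k\to\infty$ and $\eps\downarrow0$,
\[
T_k(t_c)=k^{-\theta(1-1/c)+o(1)},\qquad S(t_c+\eps)=\eps^{\theta(c-1)+o(1)}.
\]
\end{theorem}

\begin{remark}
For $m=2$, numerical minimization gives $\lambda_*\approx0.169$, $c_*\approx12.28$ and $\beta_*\approx3.76$. The choice $\lambda=1/6$ gives the exact bound $\beta_*\le3\cdot2^{2/3}-1$. For the pure power law, $t_c=\zeta(4/3)^3/(108\,B(\frac13,\frac13))\approx0.0816$. At time $t_c$ the tail exceeds $k^{-\theta}$ by a factor $k^{\theta/c_*+o(1)}$, with $\theta/c_*\approx0.027$. So small a power is hard to tell numerically from the logarithm in \eqref{eq:BKT}.
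\end{remark}

Case (b) realizes every exponent in $(\beta_*,\infty)$: take $\eta_k=(k+k_0)^{-\ell}$ with $k_0$ large. An essential singularity appears when the correction is only logarithmic.

\begin{theorem}\label{thm:infinite}
Assume (A) with $\eta_k\sim\alpha/\log k$ for some $\alpha>0$. Then $t_c=t_A$, and
\[
S(t_c+\eps)=\exp\big(-(\alpha t_c+o(1))/\eps\big)\qquad\text{as }\eps\downarrow0 .
\]
\end{theorem}

The last theorem relates the two critical exponents. It holds for every initial law.

\begin{theorem}\label{thm:scaling}
Suppose that $T_k(s)=k^{-\vartheta+o(1)}$ at some time $s\ge0$, with $0<\vartheta<\theta$. Then $t_c=s$ and $S(t_c+\eps)=\eps^{\vartheta/(1-\kappa\vartheta)+o(1)}$.
\end{theorem}

With $s=0$, this confirms the exponent predicted in \cite{dC15} for tails heavier than the marginal one. For the process started from the empty graph it gives only a conditional statement: we do not prove that $\vartheta$ exists in that case. We also do not identify the $o(1)$ terms in Theorem~\ref{thm:exact}.

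\subsection{Outline and proof strategies}

\textbf{1. From the tail to the giant component.} The system \eqref{eq:T} preserves the order of tails, and does so on each initial segment $k\le K$ separately. We compare the solution with a power law from above and with a rescaled monodisperse solution from below. This gives Theorem~\ref{thm:scaling}.

\textbf{2. Position of the front.} Write $T_k^m=a^mP_k(1-d_k)$ and $y=\log k$. Formal linearization of \eqref{eq:T} for large $k$ gives
\[
\partial_\sigma d(y)=d(y)+\int_0^1\big(d(y+\log u)-d(y)\big)\,\nu(\dd u),
\]
which has the solutions $e^{\omega(\lambda)\sigma-\lambda y}$. This computation only guides the choice of barriers. A truncated exponential shows that the deficit $d$ spreads no faster than $\omega(\lambda)/\lambda$. A profile with slowly varying logarithmic slope gives the matching bound in the other direction.

\section{The rate equations and their comparison principle}\label{sec:comparison}

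\subsection{Comparison of tails}

Put $W_k(Q)=\sum_{j=0}^kQ_jQ_{k-j}$. Symmetrizing the sum in \eqref{eq:T} gives, for $k\ge1$,
\begin{equation}\label{eq:W}
\J_k(Q)=(k+1)W_{k-1}(Q)-kW_k(Q).
\end{equation}
Therefore, for any two sequences $Q$ and $Q'$,
\begin{equation}\label{eq:diff}
\J_k(Q)-\J_k(Q')=\sum_{j<k}\Gamma_{k,j}(Q+Q')\,(Q_j-Q'_j)-k(Q_0+Q'_0)(Q_k-Q'_k),
\end{equation}
where
\[
\Gamma_{k,j}(Q)=Q_{k-1-j}+k\,(Q_{k-1-j}-Q_{k-j}).
\]
The coefficient $\Gamma_{k,j}(Q)$ is linear in $Q$. It is non-negative when $Q$ is non-negative and non-increasing.

\begin{lemma}[Comparison]\label{lem:comp}
Let $K\le\infty$. For $t\in[s,s')$, let $U(t)$ and $V(t)$ be non-negative, non-increasing sequences whose terms are locally Lipschitz in $t$. Suppose that $U_0\le V_0$ at all times and that $U_k(s)\le V_k(s)$ for $k\le K$. Suppose also that, for $1\le k\le K$ and almost every $t$ at which $U_k>V_k$,
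\[
\dot U_k\le\J_k(U^m),\qquad \dot V_k\ge\J_k(V^m).
\]
Then $U_k\le V_k$ on $[s,s')$ for all $k\le K$.
\end{lemma}
\begin{proof}
We use induction on $k$. If $U_j\le V_j$ for all $j<k$ and $U_k>V_k$, then \eqref{eq:diff} gives $\J_k(U^m)\le\J_k(V^m)$. Hence $(U_k-V_k)_+$ is non-increasing in time.
\end{proof}

\subsection{A power-law supersolution}

\begin{lemma}\label{lem:ref}
Let $c_1=1/(3B(\Lambda,\Lambda))$. For all $k\ge0$, we have $\J_k(P)\le\gamma r_k\,(1-c_1x_k^{-\Lambda})$.
\end{lemma}
\begin{proof}
For $k=0$ the left side vanishes, and the right side is positive because $B(\Lambda,\Lambda)\ge\pi$. Let $k\ge1$, $x=x_k$ and $f(u)=(u(x-u))^{-p}$. By Jensen's inequality,
\[
\frac{i\,(P_{i-1}-P_i)}{p\,i^{-p}}=\int_{-1/2}^{1/2}\Big(1+\frac si\Big)^{-1-p}\dd s
\le\Big(\int_{-1/2}^{1/2}\Big(1+\frac si\Big)^{-2}\dd s\Big)^{\frac{1+p}2}\le1+\frac1{4i^2-1}.
\]
Since $P_{k-i}=(x-i)^{-p}$, it follows that
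\[
\J_k(P)\le2p\sum_{i=1}^kf(i)\Big(1+\frac1{4i^2-1}\Big).
\]
The function $f$ is convex, so
\[
\sum_{i=1}^kf(i)\le\int_{1/2}^xf=B(\Lambda,\Lambda)x^{-\theta}-\int_0^{1/2}f\le B(\Lambda,\Lambda)x^{-\theta}-\sqrt2\,x^{-p}.
\]
For $1\le i\le k$ we have $i(x-i)\ge x/3$, and $\sum_{i\ge1}(4i^2-1)^{-1}=\frac12$. The remaining sum is therefore at most $\frac12\,3^{2/3}x^{-p}$. We conclude using $\sqrt2-\frac12\,3^{2/3}>\frac13$.
\end{proof}

\subsection{Two criteria for the giant component}

\begin{lemma}\label{lem:criteria}
Let $s\ge0$.
\begin{itemize}
\item[(i)] Let $K\le\infty$ and suppose that $T_k(s)\le br_k$ for $0\le k\le K$. Then
\[
T_k(s+t)\le b\,(1-t/t_b)^{-\theta}\,r_k\qquad\text{for }k\le K,\ 0\le t<t_b.
\]
\item[(ii)] If $k\ge1$ and $0<\mu\le T_k(s)$, then $S\big(s+2/(k\mu^\kappa)\big)\ge\mu/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The right side $V$ satisfies $V_0\ge1$, and $\dot V_k\ge\J_k(V^m)$ by Lemma~\ref{lem:ref}. Apply Lemma~\ref{lem:comp}.

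(ii) Let $T^\circ$ be the solution with $\rho_1(0)=1$, and let $S^\circ=\lim_jT^\circ_j$. By \eqref{eq:W},
\[
\frac{\dd}{\dd t}\sum_{j=1}^K\frac{T_j^\circ}{j(j+1)}=1-\frac{W_K((T^\circ)^m)}{K+1}.
\]
The sum lies in $[0,1]$, and the last fraction converges boundedly to $(S^\circ)^{2m}$ as $K\to\infty$. Hence $\int_0^2(1-(S^\circ)^{2m})\,\dd t\le1$. Since $S^\circ$ is non-decreasing, $S^\circ(2)\ge\frac12$.

Now set $U_j(s+t)=\mu\,T^\circ_{\lfloor j/k\rfloor}(k\mu^\kappa t)$. Only multiples of $k$ contribute to the sum defining $\J_j(U^m)$. Therefore
\[
\J_j(U^m)=k\mu^{2m}\J_{\lfloor j/k\rfloor}((T^\circ)^m)=\dot U_j.
\]
Also $U_0=\mu\le1$ and $U_j(s)=\mu\mathbf 1_{\{j<k\}}\le T_j(s)$. Lemma~\ref{lem:comp} gives $U\le T$, and we let $j\to\infty$.
\end{proof}

\section{Propagation of the front}\label{sec:front}

\subsection{Main results}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $A>0$, $0<\lambda<\Lambda$ and $c=\omega(\lambda)/\lambda$. Let $K\ge1$ be an integer such that
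\begin{equation}\label{eq:hypL}
T_k(0)^m\ge A^mk^{-p}\Big(1-\frac p{p+\lambda}\Big(\frac Kk\Big)^\lambda\Big)\qquad\text{for all }k\ge K.
\end{equation}
Then
\begin{align}
T_k(t_A)&\ge\lambda A\,k^{-\theta}(k/K)^{\theta/c}&&\text{for }k\ge K,\label{eq:lowT}\\
S(t_A+\eps)&\ge\tfrac14\lambda A\,K^{-\theta}\big((\lambda A)^\kappa\eps/2\big)^{\theta(c-1)}&&\text{for }0<\eps\le2(\lambda A)^{-\kappa}.\label{eq:lowS}
\end{align}
\end{proposition}

By Bernoulli's inequality, \eqref{eq:hypL} holds for large $K$ whenever $T_k(0)\ge Ak^{-\theta}(1-O(k^{-\lambda}))$.

\begin{proposition}[Upper bound]\label{prop:upper}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $T_k(0)\le Ar_k$ for all $k\ge0$, and $0<c<c_*$;
\item[(b)] $T_k(0)\le Ar_k(1-\eta x_k^{-\ell})$ for all $k\ge0$, with $\eta>0$, $0<\ell<\lambda_*$ and $0<c<\omega(\ell)/\ell$.
\end{itemize}
Then $T_k(t_A)\le Ck^{-\theta(1-1/c)}$ for all $k\ge1$.
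\end{proposition}

Throughout this section, $\sigma$ and $a$ are given by \eqref{eq:sigma}.

\subsection{Proof of Proposition \ref{prop:lower}}

Write $\omega=\omega(\lambda)$ and $\xi=Ke^{c\sigma}$. For real $x>0$ define
\[
d(x)=\frac p{p+\lambda}\Big(\frac\xi x\Big)^\lambda,\qquad R(x)=a^mx^{-p}\,(1-d(x)),
\]
so that $\partial_\sigma d=\omega d$. The function $R$ increases on $(0,\xi]$, and is positive and decreasing on $[\xi,\infty)$. Our barrier is
\[
U_k=Q(k)^{1/m},\qquad Q(x)=R(\max(x,\xi)).
\]
At time $0$ we have $U\le T$, by \eqref{eq:hypL} and the monotonicity of $T_k$ in $k$. The value $R(\xi)$ is a constant multiple of $e^{p(1-c)\sigma}$, so it decreases in time. In particular $U_0\le1$ at all times. We now check that $\dot U_k\le\J_k(U^m)$.

\textbf{Step 1: sizes $k\le2\xi$.} It is enough to show that $\dot U_k\le0$, which we have just seen for $k\le\xi$. For $\xi\le x\le2\xi$, the bounds $\lambda<\frac12$ and $p+\lambda<1$ give $d(x)\ge p/\sqrt2$. Since $p+\omega>\frac32$,
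\[
\partial_\sigma R(x)=a^mx^{-p}\big(p-(p+\omega)d(x)\big)\le0.
\]

\textbf{Step 2: passage to a continuous flux.} Let $q(\dd u)=-Q'(u)\,\dd u$ and
\[
\Psi(u,v)=\big(u\mathbf 1_{\{u\le k\}}+v\mathbf 1_{\{v\le k\}}\big)\mathbf 1_{\{u+v>k\}}.
\]
Rounding $u$ and $v$ up to integers cannot decrease $\Psi$. Therefore
\[
\J_k(U^m)=\iint\Psi(\lceil u\rceil,\lceil v\rceil)\,q(\dd u)q(\dd v)\ge\iint\Psi(u,v)\,q(\dd u)q(\dd v)=I(k),
\]
where $I(x)=-2\int_0^xuQ'(u)Q(x-u)\,\dd u$. Let $*$ denote convolution on $(0,\infty)$. Differentiating the identity $x\,(Q*Q)(x)=2\int_0^xuQ(u)Q(x-u)\,\dd u$ gives
\[
I=(1-x\partial_x)(Q*Q).
\]

\textbf{Step 3: sizes $k>2\xi$.} Write $Q=R+E$. The function $E$ is non-negative, vanishes on $[\xi,\infty)$, and is integrable because $p+\lambda<1$. For $x>2\xi$ we have $E*E=0$ and
\[
(1-x\partial_x)(E*R)(x)=\int_0^\xi E(y)\big[R(x-y)-xR'(x-y)\big]\dd y\ge0 .
\]
Moreover,
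\[
(R*R)(x)=a^{2m}x^{-\theta}\big[B(\Lambda,\Lambda)-2B(\Lambda,\Lambda-\lambda)\,d(x)+B(\Lambda-\lambda,\Lambda-\lambda)\,d(x)^2\big].
\]
The operator $1-x\partial_x$ multiplies these three terms by $2p$, $2p+\lambda$ and $2p+2\lambda$ respectively. Discarding the last one, and writing $d=d(k)$, we obtain
\[
\J_k(U^m)\ge\gamma a^{2m}k^{-\theta}\Big[1-\frac{\omega+\theta}p\,d\Big].
\]
On the other hand,
\[
\dot U_k=\gamma a^{2m}k^{-\theta}\Big[(1-d)^{1/m}-\frac\omega p\,d\,(1-d)^{1/m-1}\Big]
\le\gamma a^{2m}k^{-\theta}\Big[1-\frac dm-\frac\omega p\,d\Big].
\]
Since $1/m=\theta/p$, this proves $\dot U_k\le\J_k(U^m)$.

\textbf{Step 4: conclusion.} Lemma~\ref{lem:comp} gives $T\ge U$ on $[0,t_A)$. Given $k\ge K$, consider the time at which $\xi=k$. Then $a=A(k/K)^{\theta/c}$ and
\[
U_k=ak^{-\theta}\Big(\frac\lambda{p+\lambda}\Big)^{1/m}\ge\lambda ak^{-\theta}.
\]
As $T_k$ is non-decreasing in time, \eqref{eq:lowT} follows.

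Finally, put $w=2/((\lambda A)^\kappa\eps)\ge1$ and $k=\lceil Kw^c\rceil\le2Kw^c$. Let $\mu$ be the right side of \eqref{eq:lowT}. Then $k\mu^\kappa\ge2/\eps$ and $\mu\ge\frac12\lambda AK^{-\theta}w^{-\theta(c-1)}$. Lemma~\ref{lem:criteria}(ii) gives \eqref{eq:lowS}.\qed

\subsection{A technical estimate}

For a sequence $d$ and $k\ge0$, set
\[
\LL_kd=\frac{2p}{\gamma r_k}\sum_{j<k}\Gamma_{k,j}(P)\,P_j\,(d_j-d_k).
\]
When $d$ is non-increasing, every term of this sum is non-negative.

\begin{lemma}\label{lem:super}
Let $0<\delta\le\frac14$. Let $d_k(\sigma)$, $k\ge0$, be $C^1$ functions on $[\sigma_1,\sigma_2]$ such that
\begin{gather}
0\le d_k\le\delta,\qquad0\le d_k-d_{k+1}\le\delta p\log(x_{k+1}/x_k),\label{eq:adm}\\
\partial_\sigma d_k\le(1-3\delta)\big(d_k+\LL_kd+\tfrac12c_1x_k^{-\Lambda}\big).\label{eq:super}
\end{gather}
If $T^m\le a^mP(1-d)$ at $\sigma_1$, then the same holds on $[\sigma_1,\sigma_2]$.
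\end{lemma}
\begin{proof}
We have $P_l-P_{l+1}\ge pP_{l+1}\log(x_{l+1}/x_l)$. Together with \eqref{eq:adm}, this gives
\[
P_ld_l-P_{l+1}d_{l+1}=(P_l-P_{l+1})d_l+P_{l+1}(d_l-d_{l+1})\le2\delta\,(P_l-P_{l+1}).
\]
Hence $P(1-d)$ is non-increasing, and $\Gamma_{k,j}(Pd)\le2\delta\,\Gamma_{k,j}(P)$.

Fix $k$ and apply \eqref{eq:diff} to $Q=P(1-d)$ and $Q'=(1-d_k)P$. These sequences agree at index $k$, and $\Gamma_{k,j}(Q+Q')\ge(2-3\delta)\Gamma_{k,j}(P)$. With Lemma~\ref{lem:ref}, we get
\[
\J_k(P(1-d))\le\gamma r_k\Big[(1-d_k)^2(1-c_1x_k^{-\Lambda})-\frac{2-3\delta}{2p}\LL_kd\Big].
\]
The barrier $V_k=ar_k(1-d_k)^{1/m}$ satisfies
\[
\dot V_k=\gamma a^{2m}r_k\Big[(1-d_k)^{1/m}-\frac1p(1-d_k)^{1/m-1}\partial_\sigma d_k\Big].
\]
Thus $\dot V_k\ge\J_k(V^m)$ as soon as
\[
\partial_\sigma d_k\le p(1-d_k)\big[1-(1-d_k)^{2-1/m}\big]+p(1-\delta)^3c_1x_k^{-\Lambda}+(1-\delta)\big(1-\tfrac32\delta\big)\LL_kd.
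\]
Since $p(2-1/m)=1$, the first term on the right is at least $(1-\delta)^2d_k$. The inequality therefore follows from \eqref{eq:super}. For $k=0$ we obtain $\dot V_0\ge0$, so $V_0\ge1$ throughout. Lemma~\ref{lem:comp} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

\textbf{Step 1: an initial deficit.} In case (a), put $\eta=c_1/8$. The functions $d_k=\eta\sigma x_k^{-\Lambda}$ satisfy \eqref{eq:adm} and \eqref{eq:super} on $[0,1]$ with $\delta=\frac14$. Set $\ell=\Lambda$ and $\sigma_1=1$ in case (a), and $\sigma_1=0$ in case (b). In both cases,
\begin{equation}\label{eq:seed}
T_k^m\le a^mP_k\,(1-\eta x_k^{-\ell})\qquad\text{for all }k\ge0\text{ at }\sigma=\sigma_1,
\end{equation}
and $\omega(\lambda)>c\lambda$ for all $\lambda\in[0,\ell]$.

\textbf{Step 2: truncation.} For $M>2$ let
\[
\omega_M(\lambda)=1+\int_{1/M}^{1-1/M}(u^{-\lambda}-1)\,\nu(\dd u).
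\]
These continuous functions increase to $\omega$ as $M\to\infty$, by Lemma~\ref{lem:omega}. By compactness there are $M$ and $\iota>0$ such that $\omega_M(\lambda)\ge c\lambda+2\iota$ on $[0,\ell]$.

\textbf{Step 3: the barrier.} Let $h>0$, $k_0\ge1$ and $\delta\in(0,\frac14]$ be parameters. For $\sigma\ge\sigma_1$ define
\[
H(z)=\int_0^z\min(hy_+,\ell)\,\dd y,\qquad z_k=\log(x_k/x_{k_0})-c(\sigma-\sigma_1),\qquad d_k=\delta e^{-H(z_k)}.
\]
The derivative $H'$ is $h$-Lipschitz with values in $[0,\ell]$. Since $\ell<p$, condition \eqref{eq:adm} holds. Also $\partial_\sigma d_k=cH'(z_k)\,d_k$.

In $\LL_kd$, keep only the indices $j$ for which $u=x_j/x_k$ lies in $[1/M,1-1/M]$. For these indices,
\[
\frac{d_j}{d_k}=\exp\int_{z_j}^{z_k}H'\ \ge\ u^{-H'(z_k)}\,e^{-h\log^2M},
\]
and, uniformly as $k\to\infty$,
\[
\frac{2p}{\gamma r_k}\Gamma_{k,j}(P)P_j=\frac{1+o(1)}k\,\frac{\dd\nu}{\dd u}(u).
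\]
The resulting Riemann sums converge uniformly with respect to the value of $H'(z_k)\in[0,\ell]$. We can therefore fix $h$ small, and then $k_0$ large, both independent of $\delta$, so that for $k\ge k_0$ and $\sigma\ge\sigma_1$,
\[
d_k+\LL_kd\ge\big(\omega_M(H'(z_k))-\iota\big)d_k\ge\big(cH'(z_k)+\iota\big)d_k.
\]
For small $\delta$, this implies \eqref{eq:super} when $k\ge k_0$. When $k<k_0$ we have $z_k<0$, so $\partial_\sigma d_k=0$ and \eqref{eq:super} holds as well.

Since $H(z)\ge\ell z-\ell^2/(2h)$, we have $d_k(\sigma_1)\le C\delta x_k^{-\ell}$ with $C$ independent of $\delta$. Decrease $\delta$ until $C\delta\le\eta$. Then \eqref{eq:seed} and Lemma~\ref{lem:super} give, for all $\sigma\ge\sigma_1$,
\begin{equation}\label{eq:behind}
T_k\le(1-\delta)^{1/m}\,a\,r_k\qquad\text{whenever }x_k\le e^{c(\sigma-\sigma_1)}.
\end{equation}

\textbf{Step 4: freezing.} Given $K\ge1$, let $s$ be the time at which $e^{c(\sigma-\sigma_1)}=x_K$. By \eqref{eq:behind}, Lemma~\ref{lem:criteria}(i) applies with
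\[
b=(1-\delta)^{1/m}a(s)\le Cx_K^{\theta/c},\qquad t_b=(1-\delta)^{-\kappa/m}(t_A-s).
\]
It gives
\[
T_K(t_A)\le\big(1-(1-\delta)^{\kappa/m}\big)^{-\theta}\,b\,r_K\le CK^{-\theta(1-1/c)}.\tag*{\qed}
\]

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:scaling}}

Clearly $S(s)=0$. Fix $0<\vartheta'<\vartheta<\vartheta''<\theta$ and let $\eps$ be small.

For the lower bound, take $k=\lceil(2/\eps)^{1/(1-\kappa\vartheta'')}\rceil$ and $\mu=k^{-\vartheta''}$. Then $\mu\le T_k(s)$ and $k\mu^\kappa\ge2/\eps$. Lemma~\ref{lem:criteria}(ii) gives
\[
S(s+\eps)\ge C^{-1}\eps^{\vartheta''/(1-\kappa\vartheta'')}.
\]
In particular $t_c=s$.

For the upper bound, note that $T_k(s)\le Cx_k^{-\vartheta'}\le br_k$ for $k\le K$, where $b=Cx_K^{\theta-\vartheta'}$. Let $K$ be the largest integer for which $t_b\ge2\eps$. Then $x_K$ is of order $\eps^{-1/(1-\kappa\vartheta')}$, and Lemma~\ref{lem:criteria}(i) gives
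\[
S(s+\eps)\le T_K(s+\eps)\le2^\theta br_K\le C\eps^{\vartheta'/(1-\kappa\vartheta')}.
\]
Let $\vartheta'$ and $\vartheta''$ tend to $\vartheta$.\qed

\subsection{Proof of Theorem \ref{thm:exact}}

In case (a), apply Proposition~\ref{prop:lower} with $\lambda=\lambda_*$, and Proposition~\ref{prop:upper}(a) with any speed below $c_*$.

In case (b), Proposition~\ref{prop:lower} applies with any $\lambda<\ell$. Since every $\eta_k$ is positive, Proposition~\ref{prop:upper}(b) applies with any $\ell'\in(\ell,\lambda_*)$ in place of $\ell$. Let $\lambda$ and $\ell'$ tend to $\ell$.

In both cases $T_k(t_A)=k^{-\vartheta+o(1)}$ with $\vartheta=\theta(1-1/c)$. As $\vartheta/(1-\kappa\vartheta)=\theta(c-1)$, Theorem~\ref{thm:scaling} finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:finite}}

We may assume that $\lambda<\Lambda$. Since $T(0)\le br$ for some $b$, Lemma~\ref{lem:criteria}(i) gives $t_c>0$. The bound \eqref{eq:lowS} shows that $t_c\le t_A$, and proves the theorem if $t_c=t_A$.

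Suppose now that $t_c<t_A$. Then $t_c=t_{A'}$ for some $A'>A$. Define $\sigma$ and $a$ by \eqref{eq:sigma} with $A'$ in place of $A$. For $t<t_c$ put $v_k=T_k/(ar_k)$.

\textbf{Step 1: a uniform bound.} For $k\ge1$, Lemma~\ref{lem:criteria}(ii) forces $kT_k(t)^\kappa\le2/(t_c-t)=2\kappa\gamma a^\kappa$. Also $v_0\le1/(A'r_0)$. Hence there is $M\ge1$ such that $v_k^m\le M$ for all $k\ge0$ and $t<t_c$.

\textbf{Step 2: finite speed of propagation.} Fix $w$ with $(A/A')^m<w<1$. For $D,c>0$ consider
\[
V_k=ar_k\,(w+d_k)^{1/m},\qquad d_k=De^{\lambda c\sigma}x_k^{-\lambda}.
\]
Choose $D$ so large that $V\ge T$ at time $0$. Then $V_0\ge1$ at all times. For $s,s'\in\{p,p+\lambda\}\subset(0,1)$, we have
\[
\sum_{i=1}^ki\,(x_{i-1}^{-s}-x_i^{-s})\,x_{k-i}^{-s'}\le C\sum_{i=1}^kx_i^{-s}x_{k-i}^{-s'}\le Cx_k^{1-s-s'}.
\]
We expand the quadratic form $\J_k$, using Lemma~\ref{lem:ref} for the term in $w^2$ and the last bound for the other terms. This gives
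\[
\J_k(V^m)\le\gamma a^{2m}r_k\big[w^2+C_0(d_k+d_k^2)\big],
\]
with $C_0$ independent of $c$. Whenever $T_k>V_k$ we have $w+d_k\le M$, and then
\[
\dot V_k=\gamma a^{2m}r_k\Big[(w+d_k)^{1/m}+\frac{\lambda c}p(w+d_k)^{1/m-1}d_k\Big]\ge\gamma a^{2m}r_k\Big[w^2+\frac{\lambda c}Md_k\Big].
\]
Choose $c>1$ with $\lambda c\ge C_0M(1+M)$. Lemma~\ref{lem:comp} then gives $T\le V$. Consequently there is $C_1$ such that
\begin{equation}\label{eq:ahead}
v_k^m\le\frac{1+w}2<1\qquad\text{whenever }x_k\ge C_1e^{c\sigma}.
\end{equation}

\textbf{Step 3: conclusion.} At each time $t<t_c$ we have $\sup_kv_k\ge1$. Otherwise Lemma~\ref{lem:criteria}(i), with $K=\infty$ and some $b<a$, would show that $S$ vanishes up to time $t+t_b>t_c$. By \eqref{eq:ahead}, there is therefore an index $k$ with $x_k\le C_1e^{c\sigma}$ and $v_k\ge1$. For $t$ close to $t_c$ we have $v_0<1$, so $k\ge1$.

Apply Lemma~\ref{lem:criteria}(ii) with $\mu=ar_k$. Since $2/(k\mu^\kappa)\le3\kappa\gamma(t_c-t)$, we obtain
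\[
S\big(t_c+3\kappa\gamma(t_c-t)\big)\ge\tfrac12ar_k\ge C^{-1}(t_c-t)^{\theta(c-1)}.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:infinite}}

Fix $\iota\in(0,\frac12)$. For a large integer $K$ put
\[
h=\frac\alpha{\log K},\qquad A_\pm=A\big(1-(1\mp\iota)h\big).
\]
Since $\eta_k>0$ and $\eta_k\sim\alpha/\log k$, for all large $K$ we have
\[
T_k(0)\le A_+r_k\quad(k\le K),\qquad T_k(0)\ge A_-k^{-\theta}\quad(k\ge K).
\]
Moreover $t_{A_\pm}=t_A\big(1+(1\mp\iota)\kappa h+O(h^2)\big)$.

For the upper bound, take $K=\lfloor\exp((1-2\iota)\kappa\alpha t_A/\eps)\rfloor$, so that $\eps\le(1-2\iota)\kappa ht_A$. For small $\eps$ we then have $1-(t_A+\eps)/t_{A_+}\ge\iota h$. Lemma~\ref{lem:criteria}(i) gives $S(t_A+\eps)\le C(\iota h)^{-\theta}K^{-\theta}$.

For the lower bound, take $K=\lceil\exp((1+2\iota)\kappa\alpha t_A/\eps)\rceil$, so that $\eps\ge(1+2\iota)\kappa ht_A$. For small $\eps$ we then have $t_A+\eps\ge t_{A_-}+\iota ht_A$. The bound \eqref{eq:lowS}, with amplitude $A_-$ and $\lambda=\lambda_*$, gives $S(t_A+\eps)\ge C^{-1}(\iota h)^{\beta_*}K^{-\theta}$.

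In both cases $h$ is of order $\eps$. Since $\kappa\theta=1$, it follows that
\[
-(1+2\iota)\alpha t_A-o(1)\le\eps\log S(t_A+\eps)\le-(1-2\iota)\alpha t_A+o(1).
\]
In particular $t_c=t_A$. Letting $\iota\to0$ completes the proof.\qed

\appendix
\section{Proof of Proposition \ref{prop:process}}\label{app}

Fix $K$. Let $Y(i)$ be the vector of the proportions of vertices in components of sizes $1,\dots,K$ after $i$ steps. Its increments are $O(1/n)$. The two selected vertices lie in the same component of size at most $K$ with probability $O(1/n)$. Hence the conditional mean of an increment is $F(Y(i))/n+O(n^{-2})$, where $F$ is the polynomial vector field of \eqref{eq:rho}. By Doob's inequality, the martingale part of $Y$ over $O(n)$ steps tends to zero in probability. Gronwall's lemma then gives $Y(\lfloor tn\rfloor)\to(\rho_k(t))_{k\le K}$ in probability.

It follows that $L_1(\lfloor tn\rfloor)/n\le T_K(t)+o(1)$ with high probability. Taking $K$ large proves the upper bound.

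For the lower bound, fix $s<t$ and $0<\eta<S(s)$. At step $\lfloor sn\rfloor$, mark the vertices whose component has more than $K$ vertices. With high probability there are at least $(S(s)-\eta/2)n$ of them. Call a component marked if it contains a marked vertex. There are at most $n/K$ marked components, and their number never increases.

As long as $L_1<(S(s)-\eta)n$, the marked components can be divided into two classes of at least $\eta n/6$ vertices each. Indeed, if one of them has at least $\eta n/6$ vertices, it can form a class by itself. Otherwise, add components to the first class until it reaches that size. With probability at least $(\eta/6)^{2m}$, the first $m$ sampled vertices fall in one class and the last $m$ in the other. In that case the number of marked components decreases by one.

Choose $K$ with $1/K<\frac12(t-s)(\eta/6)^{2m}$. Comparison with a binomial variable shows that $L_1(\lfloor tn\rfloor)\ge(S(s)-\eta)n$ with high probability. Finally let $s\uparrow t$ and $\eta\downarrow0$.\qed

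\end{document}
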